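\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\BG}{\boldsymbol\Gamma}
\newcommand{\BPsi}{\boldsymbol\Psi}
\newcommand{\SG}{\mathsf G}
\newcommand{\sg}{\mathsf g}
\newcommand{\SX}{\mathsf X}
\newcommand{\SY}{\mathsf Y}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\iop}{\mathsf{Int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
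\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue asymptotics]{Eigenvalue asymptotics for reduced density matrices of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\BG^{(K)}$, $1\le K\le N-1$, be the $K$-particle density operator of a bound state of an atom or molecule with $N$ electrons. Under a decay condition which holds for all non-threshold eigenvalues, we prove that its eigenvalues satisfy $\lambda_k\sim\big(A k^{-1}(\log k)^{\ell-1}\big)^{(8+2m)/3}$ as $k\to\infty$. The integers $m\ge0$ and $\ell\ge1$ describe the eigenfunction at the coalescence points. The constant $A$ is explicit and is always strictly positive.
\end{abstract}

\maketitle

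\section{Introduction}

A molecule with $N\ge2$ electrons and with nuclei of charges $Z_l>0$ fixed at the points $R_l\in\R^3$, $l=1,\dots,N_0$, is described by the operator
\begin{align*}
\CH=-\Delta+V,\qquad V(\bx)=-\sum_{i=1}^N\sum_{l=1}^{N_0}\frac{Z_l}{|x_i-R_l|}+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},
\end{align*}
where $\bx=(x_1,\dots,x_N)\in\R^{3N}$. It is self-adjoint on $H^2(\R^{3N})$. Let $\psi\ne0$ be an eigenfunction, $\CH\psi=E\psi$. To allow for spin we let $\psi$ take values in $(\mathbb C^q)^{\otimes N}$, $q\ge1$. No permutation symmetry is assumed.

Fix $1\le K\le N-1$ and write $\bx=(\check\bx,\hat\bx)$ with $\check\bx=(x_1,\dots,x_K)$. For a permutation $\varpi$ of the particles, let $\psi_\varpi$ be the function $\psi$ with its space and spin variables permuted by $\varpi$. Arrange the components of all the functions $\psi_\varpi/\sqrt{(N-K)!}$ in a matrix $\Psi(\bx)$, whose columns are labelled by the first $K$ spins, and whose rows are labelled by $\varpi$ and the other spins. The \textit{$K$-particle density matrix} and the $K$-particle density are
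\begin{align}\label{eq:den}
\gamma^{(K)}(\check\bx,\check\by)=\int\Psi(\check\bx,\hat\bx)^*\,\Psi(\check\by,\hat\bx)\,d\hat\bx,\qquad
\rho^{(K)}(\check\bx)=\tr\gamma^{(K)}(\check\bx,\check\bx).
\end{align}
The operator $\BG^{(K)}\ge0$ with kernel $\gamma^{(K)}$ is trace class. Its eigenvalues $\lambda_k(\BG^{(K)})$, listed in non-increasing order, govern the accuracy of finite-rank approximations. The case $K=2$ is of particular interest, because $\BG^{(2)}$ determines the energy.

For $K=1$ and exponentially decaying $\psi$, A.~V.~Sobolev proved the bound $\lambda_k=O(k^{-8/3})$ in \cite{Sob1}, and the existence of $\lim k^{8/3}\lambda_k\ge0$ in \cite{Sob2}; see \cite{CP} for earlier calculations with $N=2$. S.~Fournais and Sobolev \cite{FSob} relaxed the decay assumption and found $\lim k^{10/3}\lambda_k\ge0$ for totally antisymmetric $\psi$. These limits are only asserted to be non-negative, and there are states for which neither theorem identifies the decay rate, see Remark \ref{rem:ex}(3). For $2\le K\le N-2$ the best result known to us is the bound of P.~Hearnshaw \cite{Hea},
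\begin{align}\label{eq:hea}
\lambda_k(\BG^{(K)})=O\big(k^{-1-\frac7{3L}}\big),\qquad L=\min\{K,N-K\},
\end{align}
which he did not expect to be optimal.

We find the exact asymptotics for all $K$, with a coefficient that never vanishes. Suppose for the moment that
\begin{align}\label{eq:exp}
\exp(\varkappa|\bx|)\,\psi\in L^2(\R^{3N})\quad\text{for some }\varkappa>0.
\end{align}
This is true whenever $E$ is not a threshold \cite{FH}, and in particular for all discrete eigenvalues. In short form, the result is the following.

\begin{thm}\label{thm:main}
Let $\psi$ satisfy \eqref{eq:exp}. There are integers $m\ge0$ and $1\le\ell_0\le N/2$, depending only on $\psi$, such that for every $K=1,\dots,N-1$
\begin{align}\label{eq:main}
\lim_{k\to\infty}\bigg(\frac{k}{(\log k)^{\ell-1}}\bigg)^{\frac{8+2m}3}\lambda_k(\BG^{(K)})=A_K^{\frac{8+2m}3},\qquad \ell=\min\{K,N-K,\ell_0\},
\end{align}
with an explicit constant $0<A_K<\infty$.
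\end{thm}

The number $m$ is the order to which $\psi$ vanishes when two electrons meet. The number $\ell_0$ is the largest number of disjoint pairs that can meet simultaneously without forcing $\psi$ to vanish to a higher order. Theorem \ref{thm:compl} gives the formula for $A_K$ and replaces \eqref{eq:exp} by a weaker condition.

\begin{remark}
For $K=1$ Theorem \ref{thm:compl} contains the asymptotic formulas for the one-particle density operator in \cite{Sob2} and \cite{FSob}. For the absolute ground state one has $m=0$ and $\ell=L$. Thus the sharp general form of \eqref{eq:hea} is $\lambda_k=O\big(k^{-8/3}(\log k)^{8(L-1)/3}\big)$, and the power of $k$ does not deteriorate as $K$ and $N$ grow.
\end{remark}

The proof starts, as in \cite{Sob2}, from the factorization $\BG^{(K)}=\BPsi^*\BPsi$, where $\BPsi$ has the kernel $\Psi$, and it ends with a model operator. The singular values of $\BPsi$ are produced by the cusps between a particle of $\check\bx$ and a particle of $\hat\bx$. When $\ell$ disjoint pairs of this kind coalesce, $\BPsi$ resembles a tensor product of $\ell$ operators with homogeneous kernels. This explains the logarithm, which is familiar from the spectral theory of tensor products \cite{KNN} and of bisingular operators \cite{Bat}.

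The representation of $\psi$ from \cite{FHOS}, on which \cite{Sob2} rests, covers one pair at a time. We replace it by an expansion in several pairs at once, uniform in the distance from each pair to the other particles. We then decompose $\Psi$ dyadically in all the interparticle distances. A count of volumes shows that all other clusters give geometrically convergent contributions.

Section \ref{sect:main} states the expansion and the complete result. Section \ref{sect:reg} proves the expansion, together with bounds for the derivatives of $\psi$. Section \ref{sect:compact} collects estimates for compact operators, and Section \ref{sect:model} treats the model operator. In Section \ref{sect:dec} we decompose $\BPsi$ into model operators and negligible terms. The proof is concluded in Section \ref{sect:proof}.

The following notation is used throughout.

\textit{Edges.} A \textit{pair} is a set $e=\{i,j\}$, $1\le i<j\le N$, and we put $r_e=x_j-x_i$. With an electron $i$ and a nucleus $l$ we associate an edge $f$ joining $i$ to an extra vertex $0$, and put $r_f=x_i-R_l$. These edges and the pairs form the edge set $\mathsf E$ of a multigraph on $\{0,1,\dots,N\}$. The linear part of the map $\bx\mapsto r_f$ is denoted by $\dot r_f$. For a pair $e$ we write $f\sim e$ if the edge $f\ne e$ has a vertex in common with $e$. A \textit{cross pair} joins $\SX=\{1,\dots,K\}$ to $\SY=\{K+1,\dots,N\}$.

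\textit{Coordinates.} A \textit{matching} $\mu$ is a set of disjoint pairs. It defines linear coordinates $\bx=(r,w)$, where $r=(r_e)_{e\in\mu}$, and $w$ consists of the midpoints of these pairs and the positions of the unmatched electrons. We call $w$ \textit{regular} if $r_f(0,w)\ne0$ for all $f\notin\mu$. In these coordinates $\Delta=2\sum_{e\in\mu}\Delta_{r_e}+\Delta_w$, where $\Delta_w$ is elliptic in $w$ with constant coefficients. For $I\subset\mu$ and multi-indices $\alpha_e\in\N_0^3$ we write $r_I^\alpha=\prod_{e\in I}r_e^{\alpha_e}$.

\textit{Cut-off functions.} Fix a smooth non-increasing function $\theta$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and let $\zeta=1-\theta$. On $\R^3$ put
\begin{align*}
\theta_j(r)=\theta(2^{j-1}|r|),\qquad \beta_0=1-\theta_1,\qquad \beta_j=\theta_j-\theta_{j+1},\ j\ge1.
\end{align*}

\textit{Integral operators.} By $\iop(F)$ we denote the operator with kernel $F$. A kernel on $\R^{3N}$ maps functions of $\check\bx$ to functions of $\hat\bx$.

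\textit{Bounds.} The constants in $\lesssim$ and $\asymp$, and the constants $C$, may depend on $\CH$, $\psi$, $m$ and the number of derivatives taken, but not on scales or positions. We put $M(\bx)=\|\psi\|_{L^2(B(\bx,C))}$. The radius $C$, like the other constants, may increase from line to line.

\section{Expansion formula. Complete form of the main result}\label{sect:main}

\subsection{Expansion formula}
We first recall the Jastrow substitution, see \cite{HHS}. The function $F=\frac14\sum_{i<j}|x_i-x_j|-\frac12\sum_{i,l}Z_l|x_i-R_l|$ has bounded gradient, and $\Delta F=V$. If $(\CH-E)u=f$, then $\tilde u=\exp(-F)u$ solves
\begin{align}\label{eq:jas}
-\Delta\tilde u-2\nabla F\cdot\nabla\tilde u-(|\nabla F|^2+E)\tilde u=\exp(-F)f.
\end{align}
The coefficients are bounded. By interior elliptic estimates, $\psi$ is locally Lipschitz and $|\psi(\bx)|\lesssim M(\bx)$.

For an integer $m\ge0$ consider the condition
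\begin{align}\label{eq:van}
\psi(r_e,w)=O(|r_e|^m),\ r_e\to0,\qquad\text{for every pair $e$ and a.e. $w$}.
\end{align}
It always holds for $m=0$. Put
\begin{align*}
c=\frac1{4(m+1)},\qquad p=\frac3{4+m}.
\end{align*}
The number $c$ is the cusp constant of \cite{PB}.

Let $\mu$ be a matching, and let $\tau_e\ge0$ and $\delta_e\in(0,1]$ be given for $e\in\mu$. We say that $u$ has an \textit{expansion of size $B$} if, a.e. on $\R^{3N}$,
\begin{align}\label{eq:expan}
u=\sum_{I\subset\mu}\sum_\alpha r_I^\alpha\,u_{I,\alpha},\qquad
|u_{I,\alpha}|\le B\prod_{e\in I}\delta_e^{m-|\alpha_e|}\prod_{e\in\mu\setminus I}\delta_e^{m-\tau_e}|r_e|^{\tau_e}.
\end{align}
Here $m\le|\alpha_e|<\tau_e$ for $e\in I$, and $u_{I,\alpha}$ is a measurable function independent of $r_e$, $e\in I$. If $\tau_e\le m$, then $e$ never belongs to $I$. If $\tau_e=m$, then the value of $\delta_e$ is irrelevant.

For $\nu\subset\mu$, a \textit{$\nu$-multiplier} is a function $\chi$, smooth in $r_e$, $e\in\nu$, such that $|\prod_{e\in\nu}(\delta_e\partial_{r_e})^{\gamma_e}\chi|\lesssim1$ for all multi-indices $\gamma_e$.

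\begin{thm}\label{thm:exp}
Assume \eqref{eq:van}. Let $\nu\subset\mu$ be matchings, and let $\tau_e=m+3/2$ for $e\in\nu$ and $\tau_e=m$ for $e\in\mu\setminus\nu$. Let $\bx_0=(0,w_0)$, $\lambda\ge1$, and let $\chi$ be a $\nu$-multiplier supported in the set
\begin{align*}
\{\bx:\ |\bx-\bx_0|\le\lambda,\quad |r_f|\ge\delta_e/\lambda\ \text{ for all } e\in\nu,\ f\sim e\}.
\end{align*}
Then $\chi\psi\prod_{e\in\nu}\exp(-c|r_e|)$ has an expansion of size $\lesssim M(\bx_0)$. The constants depend on $\lambda$ and on the bounds for $\chi$, but not on $w_0$ or on the scales $\delta_e$.
\end{thm}

The proof is given in Section \ref{sect:reg}.

\begin{cor}\label{cor:P}
There is a largest $m$ for which \eqref{eq:van} holds. For this $m$ the following is true.
\begin{enumerate}
\item For every matching $\mu$ the limit
\begin{align}\label{eq:P}
P_\mu(r,w)=\lim_{\ep\downarrow0}\ep^{-m|\mu|}\psi(\ep r,w)
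\end{align}
exists, locally uniformly in $r$ and in regular $w$. It is a homogeneous harmonic polynomial of degree $m$ in each $r_e$.
\item $P_{\{e\}}\not\equiv0$ for some pair $e$. If $\mu'\subset\mu$ and $P_{\mu'}\equiv0$, then $P_\mu\equiv0$.
\end{enumerate}
\end{cor}

\begin{proof}
If \eqref{eq:van} held for all $m$, then by Theorem \ref{thm:exp} with $\mu=\{e\}$, $\nu=\varnothing$, the function $\psi$ would have a zero of infinite order. A solution of $|\Delta u|\le C(|u|+|\nabla u|)$ with such a zero vanishes identically \cite{Aro}. In view of \eqref{eq:jas} this is impossible.

Theorem \ref{thm:exp} with $\nu=\mu$ gives $\psi=P+O(|r|\prod_e|r_e|^m)$ a.e. near a point $(0,w_0)$ with regular $w_0$, where $P$ is a homogeneous polynomial of degree $m$ in each $r_e$. Hence the continuous functions $\psi_\ep=\ep^{-m|\mu|}\psi(\ep r,w)$ converge locally uniformly, and their limit is a polynomial of the same type. Moreover,
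\begin{align*}
2\sum_e\Delta_{r_e}\psi_\ep=\ep^2\big(V(\ep r,w)-E-\Delta_w\big)\psi_\ep\to0
\end{align*}
in the sense of distributions. The polynomials $\Delta_{r_e}P_\mu$ have different multi-degrees, so each of them vanishes.

If all $P_{\{e\}}$ vanished, the same expansion would give \eqref{eq:van} with $m+1$. Finally, the terms of the expansion with $I\supset\mu'$ and $|\alpha_e|=m$, $e\in\mu'$, add up to $P_{\mu'}\prod_{e\in\mu\setminus\mu'}\exp(-c|r_e|)$. The limit \eqref{eq:P} of this sum is $P_\mu$, which proves the last claim.
\end{proof}

From now on, except in the proof of Theorem \ref{thm:exp}, $m$ is this largest integer, and
\begin{align*}
\ell_0=\max\{|\mu|:P_\mu\not\equiv0\},\qquad \ell=\min\{K,N-K,\ell_0\}.
\end{align*}

\subsection{Factorization of $\BG^{(K)}$ and the asymptotic coefficient}\label{ss:coef}
By \eqref{eq:den} we have $\BG^{(K)}=\BPsi^*\BPsi$ with $\BPsi=\iop(\Psi)$. Each entry of $\Psi$ solves the eigenvalue equation and satisfies \eqref{eq:van}. Below, $P_\mu$ denotes the limit \eqref{eq:P} for the matrix $\Psi$. By Corollary \ref{cor:P}(2), it is not identically zero if and only if $|\mu|\le\ell_0$.

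Suppose that a matrix function $F_\mu(r,w)$ is given for every matching $\mu$ of $\ell$ cross pairs. With this family we associate a \textit{block operator} $\mathbf F(z,\xi)$, depending on $z,\xi\in(\R^3)^\ell$. Its columns are labelled by the injections $a:\{1,\dots,\ell\}\to\SX$, and its rows by the injections $b:\{1,\dots,\ell\}\to\SY$. Given $a$ and $b$, let $\mu$ consist of the pairs $e_i=\{a(i),b(i)\}$. In $F_\mu$ set $r_{e_i}=\xi_i$ and place the midpoint of $e_i$ at $z_i$. The result is a function of the unmatched electrons. The block $\mathbf F_{ba}(z,\xi)$ is the integral operator with this kernel, acting from the $L^2$-space of the unmatched electrons of $\SX$ to that of the unmatched electrons of $\SY$. If there are no such electrons, the corresponding space is finite-dimensional.

Let $\mathbf P$ be the block operator associated with the family $P_\mu$.

\begin{thm}\label{thm:compl}
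Let $1\le K\le N-1$ and $p=3/(4+m)$. Suppose that
\begin{align}\label{eq:dec}
\sum_{\bu\in\Z^{3K}}\bigg(\int_{\bu+(0,1)^{3K}}\rho^{(K)}(\check\bx)\,d\check\bx\bigg)^{p/2}<\infty.
\end{align}
Then \eqref{eq:main} holds with the finite and strictly positive constant
\begin{align}\label{eq:A}
A_K=\frac1{\ell!\,(\ell-1)!}\bigg[\frac{(2^{m+1}m!\,\pi)^p}{24\pi^3}\bigg]^\ell
\int_{\R^{3\ell}}\int_{(\mathbb S^2)^\ell}\tr|\mathbf P(z,\omega)|^p\,d\omega\,dz.
\end{align}
\end{thm}

By H\"older's inequality, \eqref{eq:dec} holds if $\rho^{(K)}$ has a finite moment of order greater than $K(5+2m)$. So it can fail only at a threshold. We do not know whether it can be dropped there.

\begin{rem}\label{rem:ex}
(1) Let $K=q=1$. Then $\mathbf P$ is a single column. For $m=0$, and for totally antisymmetric $\psi$ with $m=1$, the condition \eqref{eq:dec} and the constant \eqref{eq:A} are those of \cite[Theorems 1.1, 1.2]{FSob}.

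(2) Let $q=1$ and let $E$ be the bottom of the spectrum. Then $\psi$ is symmetric and may be taken non-negative. By the Harnack inequality for \eqref{eq:jas} it is positive everywhere, so $m=0$ and $\ell_0=\lfloor N/2\rfloor$. For $K\le N/2$ the operator $\mathbf P$ has $K!$ identical columns, and
\begin{align*}
A_K=\frac{(K!)^{3/8}}{K!\,(K-1)!}\bigg[\frac{(2\pi)^{3/4}}{6\pi^2}\bigg]^K\int_{\R^{3K}}\rho^{(2K)}(z,z)^{3/8}\,dz,
\end{align*}
where $\rho^{(N)}=N!\,|\psi|^2$.

(3) For a two-electron atom, let $\psi$ be a symmetric scalar eigenfunction with angular momentum one and even parity. These are singlet states of unnatural parity, see \cite{KM}. The function $\psi(x,x)$ is even and has angular momentum one, so it vanishes. By symmetry $m$ is even, and hence $m\ge2$. Here \cite{Sob2} and \cite{FSob} give only $\lambda_k=o(k^{-8/3})$. If $m=2$, then the true order is $k^{-4}$.

(4) Let $\psi$ be a fermionic state with $q=2$, total spin $S$ and $m=0$. Every coalescing pair is in a singlet state, so $\ell_0\le N/2-S$.
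\end{rem}

\section{Regularity of the eigenfunction}\label{sect:reg}

\subsection{Bounds for derivatives}
The next lemma uses the method of cluster derivatives, see \cite{FS} and \cite{HS}. What we need is that every derivative is measured on its own scale.

\begin{lem}\label{lem:der}
If $r_f(\bx)\ne0$ for all $f\in\mathsf E$, then for all $v_1,\dots,v_l\in\R^{3N}$
\begin{align*}
|\partial_{v_1}\cdots\partial_{v_l}\psi(\bx)|\lesssim M(\bx)\prod_{i=1}^l\sum_{f\in\mathsf E}\frac{|\dot r_f(v_i)|}{\min\{1,|r_f(\bx)|\}}.
\end{align*}
\end{lem}

\begin{proof}
Let $t\le1$, and suppose that $u$ and the distribution $(\CH-E)u$ are bounded on $B(\bx,t)$. Then $u\in H^2_{\rm loc}$, since $V\in L^2_{\rm loc}$. The interior estimates for \eqref{eq:jas}, rescaled to the unit ball, give
\begin{align}\label{eq:grad}
t\|\nabla u\|_{L^\infty(B(\bx,t/2))}\lesssim\|u\|_{L^\infty(B(\bx,t))}+t^2\|(\CH-E)u\|_{L^\infty(B(\bx,t))}.
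\end{align}

Assume first that each $v_i$ translates a set $Q_i$ of electrons by a unit vector and fixes the others. Let $d_i$ be the minimum of $1$ and of the numbers $|r_f(\bx)|$, where $f$ has exactly one vertex in $Q_i$. For $J\subset\{1,\dots,l\}$ put $\partial_J=\prod_{i\in J}\partial_{v_i}$ and $d_J=\min_{i\in J}d_i$, with $d_\varnothing=1$. We show by induction on $|J|$ that
\begin{align}\label{eq:clus}
|\partial_J\psi|\lesssim M(\bx)\prod_{i\in J}d_i^{-1}\quad\text{on }B(\bx,2^{-|J|-2}d_J).
\end{align}
For $J=\varnothing$ this is known. Otherwise let $J'$ be obtained from $J$ by removing an index with $d_i=d_J$. On the ball of radius $t=2^{-|J|-1}d_J$ we have
\begin{align*}
(\CH-E)\partial_{J'}\psi=-\sum_{\varnothing\ne I\subset J'}(\partial_IV)\,\partial_{J'\setminus I}\psi.
\end{align*}
An edge $f$ contributes to $\partial_IV$ only if it has exactly one vertex in each $Q_i$, $i\in I$, and then $|r_f|\ge\max_{i\in I}d_i/2$ on the ball. Hence $|\partial_IV|\lesssim d_J^{-1}\prod_{i\in I}d_i^{-1}$. Now \eqref{eq:grad} for $u=\partial_{J'}\psi$ and the induction hypothesis give \eqref{eq:clus}.

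For general $v_i$, take a spanning tree of the multigraph which is minimal for the weights $|r_f(\bx)|$. For an edge $f$ of the tree, let $Q_f$ be the set of vertices which $f$ separates from $0$ in the tree. By minimality, $f$ is a shortest edge with exactly one vertex in $Q_f$. Every $v$ is the sum over the tree of the translations of $Q_f$ by $\pm\dot r_f(v)$. So the lemma follows from \eqref{eq:clus} by multilinearity.
\end{proof}

\subsection{Two auxiliary lemmas}
We call a representation \eqref{eq:expan} a \textit{loose expansion} if the degrees $|\alpha_e|<m$ are also allowed.

\begin{lem}\label{lem:alg}
\textup{(1)} Let $\tau_e\le m$ for $e\notin\nu$. If $u$ has an expansion of size $B$ and $\chi$ is a $\nu$-multiplier, then $\chi u$ has an expansion of size $\lesssim B$.

\textup{(2)} If $u$ has a loose expansion of size $B$ and satisfies \eqref{eq:van}, then it has an expansion of size $B$.
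\end{lem}

\begin{proof}
(1) For the term $r_I^\alpha u_{I,\alpha}$, expand $\chi$ by Taylor's formula successively in each $r_e$, $e\in I\subset\nu$, keeping the degrees less than $\sigma=\tau_e-|\alpha_e|$. The remainder in $r_e$ contributes a factor $O((|r_e|/\delta_e)^\sigma)$. For $|r_e|\le\delta_e$ this is Taylor's estimate, and for $|r_e|\ge\delta_e$ one bounds the function and each monomial separately.

(2) Fix $e\in\mu$. For a.e. value of the other variables, $u$ is a polynomial in $r_e$ of degree less than $\tau_e$, plus $O(|r_e|^{\tau_e})$. By \eqref{eq:van}, the coefficients of degree less than $m$ vanish. So the terms with $e\in I$, $|\alpha_e|<m$ add up to zero and can be deleted. Repeat this for each $e$.
\end{proof}

\begin{lem}\label{lem:heat}
On $\R^3$ let $\omega_\sigma(r)=\delta^{m-\sigma}|r|^\sigma$. Let $\tau\ge0$, $-1\le\sigma\le\tau$ and $0<t\le\delta^2$. Let $k(r,r')$ be the kernel of $\exp(2t\Delta_r)$ or of $\sqrt t\exp(2t\Delta_r)\partial$, where $\partial$ is a coordinate derivative. Write its Taylor expansion at $r=0$ as $k=\sum_{|\alpha|<\tau}r^\alpha k^{(\alpha)}(r')+k^*(r,r')$. Then
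\begin{align*}
\int|k^{(\alpha)}|\,\omega_\sigma(r')\,dr'\lesssim\Big(\frac\delta{\sqrt t}\Big)^{\tau-\sigma}\delta^{m-|\alpha|},\qquad
\int|k^*|\,\omega_\sigma(r')\,dr'\lesssim\Big(\frac\delta{\sqrt t}\Big)^{\tau-\sigma}\omega_\tau(r).
\end{align*}
\end{lem}

\begin{proof}
By scaling, the first integral is $\lesssim\delta^{m-\sigma}t^{(\sigma-|\alpha|)/2}$, which suffices because $t\le\delta^2$ and $|\alpha|<\tau$. The second bound reduces by scaling to $t=\delta=1$. For $|r|\le1$ it follows from Taylor's formula. For $|r|\ge1$ we estimate $k$ and each monomial separately, using $\sigma\le\tau$ and $|\alpha|<\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}
Put $\phi=\psi\prod_{e\in\mu}\exp(-c|r_e|)$ and $\hat r=r/|r|$. Since $4c-1=-4cm$, we have
\begin{align}\label{eq:phi}
-\Delta\phi=4c\sum_{e\in\mu}\mathcal B_e\phi+(E'-V')\phi,\qquad
\mathcal B_e=\hat r_e\cdot\nabla_{r_e}-\frac m{|r_e|},
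\end{align}
where $E'=E+2c^2|\mu|$ and $V'$ is the sum of the Coulomb terms with $f\notin\mu$. Note that
\begin{align}\label{eq:B}
\mathcal B_eu=\operatorname{div}_{r_e}(\hat r_eu)-(m+2)\frac u{|r_e|},\qquad
\mathcal B_er_e^\alpha=(|\alpha|-m)\frac{r_e^\alpha}{|r_e|}.
\end{align}

We raise the exponents $\tau_e$ step by step. At each step there is a set $\nu'\subset\nu$ of \textit{active} pairs. An active pair has its prescribed scale $\delta_e$ and $m\le\tau_e\le m+3/2$. The other pairs of $\mu$ have $\delta_e=1$ and $0\le\tau_e\le m$. Let
\begin{align*}
\chi_\lambda(\bx)=\theta\big(|\bx-\bx_0|/\lambda\big)\prod_{e\in\nu'}\prod_{f\sim e}\zeta\big(\lambda|r_f|/\delta_e\big),
\end{align*}
so that $\chi_{2\lambda}=1$ on $\supp\chi_\lambda$. Consider the statement
\begin{align}\label{eq:ind}
\text{for every $\lambda\ge1$, the function $\chi_\lambda\phi$ has an expansion of size $\lesssim M(\bx_0)$.}
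\end{align}

\textit{Claim.} Suppose that \eqref{eq:ind} holds, and that $e_*\in\mu$ has the smallest scale, $\delta=\delta_{e_*}=\min_{e\in\mu}\delta_e$. Then \eqref{eq:ind} holds with $\tau_{e_*}$ increased by $1/4$, provided the new value is in the allowed range.

The Claim implies the theorem. Indeed, \eqref{eq:ind} holds for $\nu'=\varnothing$ and $\tau=0$, and the Claim raises all $\tau_e$ to $m$. Now activate the pairs of $\nu$ one at a time, in order of non-increasing $\delta_e$. Activation preserves \eqref{eq:ind} by Lemma \ref{lem:alg}(1), since $\tau_e=m$ and, as checked below, the new $\chi_\lambda$ is a multiplier. The new pair has the smallest scale, so the Claim raises its exponent to $m+3/2$. At the end we multiply $\chi_{2\lambda}\phi$ by the $\nu$-multiplier $\chi\prod_{e\in\mu\setminus\nu}\exp(c|r_e|)$.

\textit{Proof of the Claim.} Each derivative of a factor $\zeta(\lambda|r_f|/\delta_e)$ or $|r_f|^{-1}$ costs $O(|r_f|^{-1})$. On $\supp\chi_\lambda$ we have $|r_f|\gtrsim\delta_{e'}$ for every active $e'$ with $f\sim e'$, and $r_f$ does not depend on the other active variables. Hence the following are $\nu'$-multipliers:
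\begin{gather*}
\chi_\lambda,\quad\delta\nabla\chi_\lambda,\quad\delta^2\Delta\chi_\lambda,\quad
\delta|r_f|^{-1}\chi_\lambda\ \ (f\sim e\in\nu'),\\
\delta_e\nabla_{r_e}\chi_\lambda\ \ (e\in\nu'),\qquad
\delta\,\hat r_e\cdot\nabla_{r_e}\chi_\lambda\ \ (e\in\mu\setminus\nu').
\end{gather*}
For $u=\chi_\lambda\phi$ the equation \eqref{eq:phi} gives
\begin{align*}
-\Delta u=4c\sum_e\big(\mathcal B_eu-\phi\,\hat r_e\cdot\nabla_{r_e}\chi_\lambda\big)+(E'-V')u+\phi\Delta\chi_\lambda-2\operatorname{div}(\phi\nabla\chi_\lambda).
\end{align*}
Here $\phi$ can be replaced by $\chi_{2\lambda}\phi$. By Lemma \ref{lem:alg}(1), $\Delta u$ is a finite sum of terms of five types, in which $U$ has an expansion of size $\lesssim M(\bx_0)$ with the old exponents:
\begin{enumerate}
\item[(a)] $\delta^{-2}U$;
\item[(b)] $\delta^{-1}\partial U$, with a coordinate derivative $\partial$;
\item[(c)] $|r_f|^{-1}U$, where $f\notin\mu$ meets no active pair;
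\item[(d)] $\delta_e^{-1}\hat r_e\cdot U$, with $e$ active;
\item[(e)] $\mathcal B_eU$, with $e\in\mu$.
\end{enumerate}
Since $u$ is Lipschitz and compactly supported, $\Delta u\in L^2$, and
\begin{align}\label{eq:duh}
u=\exp(\delta^2\Delta)u-\int_0^{\delta^2}\exp(t\Delta)\Delta u\,dt.
\end{align}

The heat kernel is a product of kernels in the variables $r_e$ and $w$. Apply it, with $t\le\delta^2$, to one term $r_I^\alpha U_{I,\alpha}$. For $e\in I$ the monomial $r_e^{\alpha_e}$ becomes a combination of the monomials $t^jr_e^\gamma$ with $2j+|\gamma|=|\alpha_e|$, and $t\le\delta_e^2$. For $e\notin I$ we split the kernel as in Lemma \ref{lem:heat}, with $\sigma$ the old exponent and $\tau$ the new one. In $w$ the kernel has integral one. We obtain a loose expansion of $\exp(t\Delta)U$ with the new exponents, of size $\lesssim(\delta/\sqrt t)^{1/4}M(\bx_0)$.

For the five types the same computation produces the following additional factors.

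For (a) the factor is $\delta^{-2}$.

For (b) it is $\delta^{-1}t^{-1/2}$. The derivative is either moved to the kernel, or it acts on a monomial and costs $\delta_e^{-1}\le t^{-1/2}$.

For (c) it is $t^{-1/2}$. Indeed, $r_f$ does not depend on $r_e$, $e\in I$, and the map $w\mapsto r_f$ is onto $\R^3$. Hence the integral of $|r_f|^{-1}$ against the heat kernel in $w$ is $O(t^{-1/2})$, uniformly in $r$.

For (d) the dependence on $r_e$, monomial or not, is bounded by $\delta_e^{-1}\omega_\sigma(r_e)$, where $\omega_\sigma$ has the scale $\delta_e$ and $m\le\sigma\le\tau_e$. We apply Lemma \ref{lem:heat} in this variable. The factor is at most $\delta_e^{-1}(\delta_e/\sqrt t)^{3/2}\le t^{-3/4}$.

For (e) with $e\notin I$, the first formula in \eqref{eq:B} and Lemma \ref{lem:heat} give the factor $t^{-1/2}$. If $e\in I$, the second formula gives either zero or a function bounded by $\delta_e^{-1}\omega_m(r_e)$, which is treated as in (d).

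All these factors are at most $\delta^{-2}(\delta/\sqrt t)^{3/2}$, and
\begin{align*}
\int_0^{\delta^2}\delta^{-2}(\delta/\sqrt t)^{3/2+1/4}\,dt=8.
\end{align*}
So we may integrate the expansions in \eqref{eq:duh} term by term. This gives a loose expansion of $u$ with the new exponents, of size $\lesssim M(\bx_0)$. Lemma \ref{lem:alg}(2) completes the proof. \qed

\section{Compact operators}\label{sect:compact}

\subsection{Asymptotic functionals}
For a compact operator $T$, let $n(s,T)$ be the number of its singular values $s_k(T)$ greater than $s$. Put $\Phi(s)=s^{-p}\log^{\ell-1}(3+s^{-p})$ and
\begin{align*}
\|T\|_\Phi=\sup_{s>0}\frac{n(s,T)}{\Phi(s)},\qquad
\SG(T)=\limsup_{s\to0}\frac{n(s,T)}{\Phi(s)},\qquad
\sg(T)=\liminf_{s\to0}\frac{n(s,T)}{\Phi(s)}.
\end{align*}
We also use $\SG_p(T)=\limsup_{s\to0}s^pn(s,T)$. If $\SG(T)=\sg(T)=A\in(0,\infty)$, then
\begin{align}\label{eq:inv}
s_k(T)^p\sim Ak^{-1}(\log k)^{\ell-1},\quad k\to\infty.
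\end{align}
Optimizing over $t\in(0,1)$ in the inequality $n(s,T_1+T_2)\le n(ts,T_1)+n((1-t)s,T_2)$, we get
\begin{align}\label{eq:cont}
\big|\SG(T_1)^{\frac1{p+1}}-\SG(T_2)^{\frac1{p+1}}\big|\le\SG(T_1-T_2)^{\frac1{p+1}},\qquad
\big|\sg(T_1)^{\frac1{p+1}}-\sg(T_2)^{\frac1{p+1}}\big|\le\SG(T_1-T_2)^{\frac1{p+1}},
\end{align}
and similarly for $\SG_p$.

\begin{lem}\label{lem:sum}
Suppose that $n_*(s)=\sum_in(s,T_i)\le B\Phi(s)$ for all $s>0$. Then $T=\sum_iT_i$ converges in the trace norm, and $\|T\|_\Phi\lesssim B$. If moreover $n_*(s)=o(\Phi(s))$ as $s\to0$, then $\SG(T)=0$.
\end{lem}

\begin{proof}
Cut the Schmidt series of each $T_i$ at the level $s$. The parts with singular values greater than $s$ have total rank $n_*(s)$. The trace norms of the other parts add up to $\int_0^sn_*(t)\,dt-sn_*(s)$. Therefore $n(s,T)\le s^{-1}\int_0^sn_*(t)\,dt$. Since $p<1$, we have $\int_0^s\Phi(t)\,dt\lesssim s\Phi(s)$.
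\end{proof}

Denote $\eta(t)=\min\{t^2,t^{p/2}\}$, and let $|\bj|$ be the sum of the components of $\bj$.

\begin{lem}\label{lem:shell}
Let $0\le l\le\ell$ and $0<s_*\lesssim1$. Suppose that
\begin{align*}
n(s,T_\bj)\lesssim\CN\,8^{|\bj|}\,\eta\big(8^{-|\bj|/p}s_*/s\big),\qquad\bj\in\N_0^l.
\end{align*}
Then $T=\sum_\bj T_\bj$ satisfies $\|T\|_\Phi\lesssim\CN s_*^p$. If $l<\ell$, then $\SG(T)=0$.
\end{lem}

\begin{proof}
For $l=0$ there is one term, and we use $\eta(t)\le\min\{t^p,t^{p/2}\}$. For $l\ge1$ put $u=(s_*/s)^p$. Then
\begin{align*}
\sum_\bj n(s,T_\bj)\lesssim\CN u\sum_{J\ge0}(J+1)^{l-1}\min\big\{(8^{-J}u)^{\frac2p-1},(8^{-J}u)^{-\frac12}\big\}\lesssim\CN u\log^{l-1}(3+u),
\end{align*}
and Lemma \ref{lem:sum} applies.
\end{proof}

\begin{lem}\label{lem:tensor}
If all $\SG_p(T_i)$ are finite, then $\SG(T_1\otimes\dots\otimes T_\ell)\le\prod_i\SG_p(T_i)$.
\end{lem}

\begin{proof}
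The number of $l$-tuples of positive integers with product at most $u$ is asymptotic to $u\log^{l-1}u/(l-1)!$. Applied with $l=\ell-1$, this shows that a finite-rank change of one factor does not affect $\SG$; for $\ell=1$ that is obvious. So we may assume that $s_k(T_i)^p\le(\SG_p(T_i)+\ep)/k$ for all $k$. Now apply the same formula with $l=\ell$.
\end{proof}

\subsection{Estimates for smooth kernels with several scales}
For $\bn=(n_f)\in\N_0^{\mathsf E}$ define
\begin{align*}
|v|_\bn^2=\sum_f4^{n_f}|\dot r_f(v)|^2,\qquad
\Omega_\bn=\{\bx:|r_f|\le C2^{-n_f}\text{ whenever }n_f\ge1\}.
\end{align*}
Let $|\nabla_\bn^lF|$ be the supremum of $|\partial_{v_1}\cdots\partial_{v_l}F|$ over $|v_i|_\bn\le1$.

For $t=1,2,\dots$ let $G_t$ be the graph on $\{0,\dots,N\}$ formed by the edges with $n_f\ge t$. A connected component is called \textit{mixed} if it meets both $\SX$ and $\SY$ and does not contain $0$. Let $\kappa_t$ be the number of mixed components of $G_t$, and let $d_t=\sum(|Q|-1)$, where the sum is over all its components $Q$. Put
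\begin{align*}
\kappa(\bn)=\sum_{t\ge1}\kappa_t,\qquad d(\bn)=\sum_{t\ge1}d_t.
\end{align*}

\begin{lem}\label{lem:bump}
\textup{(1)} The intersection of $\Omega_\bn$ with a unit cube has measure $\lesssim8^{-d(\bn)}$.

\textup{(2)} Let $F$ be a smooth kernel supported in $\Omega_\bn\cap\{|\check\bx-\bu|\le C\}$ for some $\bu\in\R^{3K}$. Suppose that $\|\nabla^l_\bn F\|_{L^2}\le B$ for $0\le l\le l_0=6K/p$. Then
\begin{align*}
n(s,\iop(F))\lesssim\CN\eta(s_*/s),\qquad\text{where}\quad\CN=8^{\kappa(\bn)},\quad s_*=B\CN^{-1/2}.
\end{align*}
\end{lem}

\begin{proof}
Let $W_1\subset W_2\subset\cdots$ be subspaces which exhaust a Euclidean space. The form
\begin{align}\label{eq:form}
|v|^2+\sum_{t\ge1}4^t\dist(v,W_t)^2
\end{align}
is diagonal in an orthonormal basis adapted to these subspaces. So its unit ball has volume $\asymp2^{-\sum_t\codim W_t}$.

Let $V_t$ be the common kernel of the maps $\dot r_f$ with $n_f\ge t$. It consists of the vectors which are constant on each component of $G_t$ and vanish on the component of $0$. There are finitely many graphs, so $\dist(v,V_t)^2\asymp\sum_{n_f\ge t}|\dot r_f(v)|^2$. Hence $|v|_\bn^2$ is comparable to \eqref{eq:form} with $W_t=V_t$. The set in (1) has bounded diameter in this norm, and $\codim V_t=3d_t$. This proves (1).

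Identify $\R^{3K}$ with the subspace $\{\hat\bx=0\}$, and let $\pr$ be the orthogonal projection onto it. Let $|\cdot|_1\ge|\cdot|_2$ be the norms on $\R^{3K}$ given by \eqref{eq:form} with $W_t=V_t\cap\R^{3K}$ and $W_t=\pr V_t$ respectively. As above, $|\cdot|_1\asymp|\cdot|_\bn$ on $\R^{3K}$. If $\bx,\by\in\Omega_\bn$, then $\sum_t4^t\dist(\bx-\by,V_t)^2\lesssim1$. Therefore $\pr\supp F$ has bounded diameter in the norm $|\cdot|_2$.

Choose linear coordinates $y_i$ in $\R^{3K}$ such that $|y|_2^2=\sum y_i^2$ and $|y|_1^2=\sum\Lambda_i^2y_i^2$, $\Lambda_i\ge1$. Since $\dim\pr V_t-\dim(V_t\cap\R^{3K})=3\kappa_t$, we have $\prod\Lambda_i\asymp\CN$. Expand $F$ in a Fourier series in $y$ on a cube of bounded side containing $\pr\supp F$. For $T\ge1$, the frequencies with $|\xi_i|\le T\Lambda_i$ for all $i$ give an operator of rank $\lesssim\CN T^{3K}$. By Parseval's identity the rest has Hilbert--Schmidt norm $\lesssim BT^{-l_0}$. Thus
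\begin{align*}
n(s,\iop(F))\lesssim\CN\big(T^{3K}+(s_*/s)^2T^{-2l_0}\big).
\end{align*}
For $s\le s_*$ take $T^{3K}=(s_*/s)^{p/2}$. For $s>s_*$ use $n(s,\iop(F))\le B^2s^{-2}$.
\end{proof}

\subsection{Integral operators with homogeneous kernels}
For $|\alpha|=m$ let
\begin{align*}
k_\alpha(r)=\theta_1(r)|r|r^\alpha,\qquad X_\alpha(\xi)=(i\partial_\xi)^\alpha\big(-8\pi|\xi|^{-4}\big).
\end{align*}
Away from $\xi=0$ the function $X_\alpha$ is the Fourier transform of $|r|r^\alpha$. It is homogeneous of order $-3/p$, and $\hat k_\alpha-X_\alpha$ decays faster than any power at infinity. We need two results of M.~Birman and M.~Solomyak \cite{BS1}, \cite{BS2}, see also \cite[Section 3]{Sob2}.

\begin{prop}\label{prop:BS}
\textup{(1)} An operator in $L^2(\R^3)$ with a compactly supported kernel of class $H^l(\R^6)$ has singular values $o(k^{-1/2-l/3})$.

\textup{(2)} For continuous compactly supported $a$ and $b$, the operator with the kernel $b(y)|y-x|(y-x)^\alpha a(x)$ has $\SG_p=C_\alpha\int|ab|^p\,dx$, with a finite constant $C_\alpha$.
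\end{prop}

For $0<h<1$ consider the orthonormal system
\begin{align*}
\varphi_\iota(x)=h^{-3/2}\exp(i\xi\cdot x)\,\mathbf 1_{z+[0,h)^3}(x),\qquad
\iota=(z,\xi)\in h\Z^3\times\big(2\pi h^{-1}\Z^3\setminus\{0\}\big).
\end{align*}
It approximately diagonalizes all the operators of interest at once.

\begin{lem}\label{lem:diag}
Let $f\in C_0^\infty(\R^3)$, and let $T$ have the kernel $f(\frac{x+y}2)k_\alpha(y-x)$, where $x$ is the variable of integration. Put $T^h=\sum_\iota f(z)X_\alpha(\xi)\langle\,\cdot\,,\varphi_\iota\rangle\varphi_\iota$. Then $\SG_p(T)<\infty$, and $\SG_p(T-T^h)\to0$ as $h\to0$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the convolution with $k_\alpha$. The function $k_\alpha-|r|r^\alpha$ is smooth. Majorizing bounded compactly supported weights by continuous ones, we obtain from Proposition \ref{prop:BS} that
\begin{align}\label{eq:ab}
\SG_p(b\mathcal Ka)\lesssim\|a\|_\infty^p\|b\|_\infty^p\,|\supp a\cap\supp b|.
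\end{align}
The kernel of $T-\mathcal Kf$ belongs to $H^{m+3}$, so $\SG_p(T-\mathcal Kf)=0$. Let $f_h$ be equal to $f(z)$ on each cube $Q=z+[0,h)^3$. By \eqref{eq:ab}, we have $\SG_p(\mathcal Kf)<\infty$, $\SG_p(\mathcal K(f-f_h))\lesssim h^p$, and $\SG_p(\mathbf 1_{Q'}\mathcal K\mathbf 1_Q)=0$ for different cubes $Q,Q'$.

The operator $\mathbf 1_Q\mathcal K\mathbf 1_Q$ differs from the convolution on $Q$ with the periodization of $k_\alpha$ by finitely many translates of the operators $\mathbf 1_{Q'}\mathcal K\mathbf 1_Q$, $Q'\ne Q$. The periodic convolution has the eigenvalues $\hat k_\alpha(\xi)$, $\xi\in2\pi h^{-1}\Z^3$. Dropping $\xi=0$ and replacing $\hat k_\alpha$ by $X_\alpha$ changes it by an operator with $\SG_p=0$.
\end{proof}

\section{Spectral asymptotics for the model operator}\label{sect:model}

\subsection{The model operator}
In this section $\mu$ runs over the matchings of $\ell$ cross pairs, and $\alpha=(\alpha_e)_{e\in\mu}$ with $|\alpha_e|=m$. For any matching of cross pairs, let $\check w\in\R^{3K}$ be the component $\check\bx$ of the point $(0,w)$. A family $g=(g_{\mu,\alpha}(w))$ of matrix functions is \textit{admissible} if these functions and all their derivatives belong to $L^2$, and $\check w$ is bounded on their supports. Define
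\begin{align*}
\CM_g=\iop\bigg(\sum_\mu\sum_\alpha g_{\mu,\alpha}(w)\prod_{e\in\mu}k_{\alpha_e}(r_e)\bigg),
\end{align*}
where each term is written in the coordinates of its own matching. Let $\mathbf S_g(z,\xi)$ be the block operator associated, as in Subsection \ref{ss:coef}, with the functions $\sum_\alpha g_{\mu,\alpha}(w)\prod_eX_{\alpha_e}(r_e)$. For a block operator $\mathbf S$ put
\begin{align*}
\CA(\mathbf S)=\frac1{\ell!\,(\ell-1)!\,(24\pi^3)^\ell}\int_{\R^{3\ell}}\int_{(\mathbb S^2)^\ell}\tr|\mathbf S(z,\omega)|^p\,d\omega\,dz.
\end{align*}
For $p\le1$ one has $\tr|T_1+T_2|^p\le\tr|T_1|^p+\tr|T_2|^p$, see \cite{McC}. So $\CA$ is subadditive.

\begin{thm}\label{thm:model}
If $g$ is admissible, then $\SG(\CM_g)=\sg(\CM_g)=\CA(\mathbf S_g)<\infty$. If the cut-offs $\theta_1$ in the factors $k_{\alpha_e}$ are replaced by any $\theta_{n_e}$, then $\CM_g$ changes by an operator with $\SG=0$.
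\end{thm}

\subsection{Reduction to finite sums of products}
Insert the factor $\prod_{e\in\mu}\beta_{j_e}(r_e)$, $\bj\in\N_0^\mu$, in one term of the kernel. Lemma \ref{lem:bump} applies with $n_e=j_e$ on $\mu$ and $n_f=0$ elsewhere. Here $\kappa=|\bj|$ and $B\lesssim2^{-(m+5/2)|\bj|}\|g\|_{H^{l_0}}$. Since $8^{1/p}=2^{m+4}$, Lemma \ref{lem:shell} gives
\begin{align}\label{eq:gcont}
\SG(\CM_g)\lesssim\|g\|_{H^{l_0}}^p,
\end{align}
with a constant depending on the bound for $\check w$. A change of cut-offs produces terms in which some $k_{\alpha_e}$ is replaced by a $C_0^\infty$-function. No decomposition is needed in that variable, so Lemma \ref{lem:shell} applies with $l<\ell$. This proves the second assertion.

For fixed $z$ and $\omega$, the Fourier series argument of Lemma \ref{lem:bump} with $\bn=0$ bounds $\tr|\mathbf S_g(z,\omega)|^p$ by the $p$-th power of the $H^{l_0}$-norm of $g$ in the unmatched variables. By H\"older's inequality in $z$, the bound \eqref{eq:gcont} also holds for $\CA(\mathbf S_g)$.

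Every $g_{\mu,\alpha}$ is a limit in $H^{l_0}$ of finite sums of products of $C_0^\infty(\R^3)$-functions with constant matrix coefficients, with a common bound for $\check w$. By \eqref{eq:cont} and the subadditivity of $\CA$, it suffices to prove the theorem for such sums.

\subsection{Proof of Theorem \ref{thm:model} for sums of products}
Let $\CF\subset L^2(\R^3)$ be the finite-dimensional space spanned by all the factors and their complex conjugates. Up to the order of the variables, each term of $\CM_g$ has the form $T_1\otimes\dots\otimes T_\ell\otimes T_0$. Here $T_1,\dots,T_\ell$ are as in Lemma \ref{lem:diag}. The operator $T_0$ acts between tensor powers of $\CF$, with matrix coefficients, and vanishes on the orthogonal complement.

Fix $h$. Choose $\dim\CF$ of the functions $\varphi_\iota$ for which $z$ is outside the supports of all the factors. Let $U$ be a unitary operator which maps their span onto $\CF$, with $U-I$ of finite rank. Then $U\varphi_\iota\perp\CF$ for every $\iota$ that occurs with a non-zero coefficient in some $T_i^h$. Let $\CM^h$ be obtained from $\CM_g$ by replacing each $T_i$, $i\ge1$, with $UT_i^hU^*$. By Lemmas \ref{lem:tensor} and \ref{lem:diag},
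\begin{align}\label{eq:happ}
\SG(\CM_g-\CM^h)\to0,\quad h\to0.
\end{align}

For a tuple $\boldsymbol\iota=(\iota_1,\dots,\iota_\ell)$ of occurring indices, $\iota_i=(z_i,\xi_i)$, and an injection $a$, define the isometry $W_{a,\boldsymbol\iota}u=u\prod_i(U\varphi_{\iota_i})(x_{a(i)})$. Define $W_{b,\boldsymbol\iota}$ in the same way. Each matching arises from $\ell!$ pairs $(a,b)$, so
\begin{align*}
\CM^h=\frac1{\ell!}\sum_{\boldsymbol\iota}Y_{\boldsymbol\iota},\qquad
Y_{\boldsymbol\iota}=\sum_{a,b}W_{b,\boldsymbol\iota}\,(\mathbf S_g)_{ba}(z,\xi)\,W_{a,\boldsymbol\iota}^*.
\end{align*}
The operator $Y_{\boldsymbol\iota}$ does not depend on the order of the tuple. It has bounded rank and norm $\lesssim\prod_i|\xi_i|^{-3/p}$, and only finitely many $z$ occur. Hence the counting functions of the terms with a repeated index add up to $O(s^{-p}\log^{\ell-2}(1/s))$. By Lemma \ref{lem:sum} these terms can be dropped.

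Fix an order on the indices and consider the strictly increasing tuples. The images of the tensor power of $\CF$ under the isometries $W_{a,\boldsymbol\iota}$ are mutually orthogonal for different $(a,\boldsymbol\iota)$. Indeed, if $a$ and $a'$ have different ranges, then in some variable one factor lies in $\CF$ and the other in $\CF^\perp$. If the ranges agree, a non-zero inner product requires the same index in every variable, and then $\boldsymbol\iota=\boldsymbol\iota'$ and $a=a'$. The same holds for $W_{b,\boldsymbol\iota}$.

Thus the remaining part of $\CM^h$ has the same non-zero singular values as the orthogonal sum of the operators $\mathbf S_g(z,\xi)$ over the increasing tuples. Its counting function is
\begin{align}\label{eq:count}
\frac1{\ell!}\sum_z\sum_j\#\Big\{\xi:\prod_i|\xi_i|^3<s^{-p}s_j\big(\mathbf S_g(z,\omega)\big)^p\Big\}+o(\Phi(s)),\qquad\omega_i=\frac{\xi_i}{|\xi_i|},
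\end{align}
where both sums are finite.

For a continuous function $\varsigma\ge0$ on $(\mathbb S^2)^\ell$ we have, as $u\to\infty$,
\begin{align*}
\#\Big\{\xi:\prod_i|\xi_i|^3<u\,\varsigma(\omega)\Big\}=\frac{u\log^{\ell-1}u}{(\ell-1)!}\bigg[\Big(\frac{h^3}{24\pi^3}\Big)^\ell\int\varsigma\,d\omega+o(1)\bigg].
\end{align*}
To see this, note that for each fixed $R$ the lattice points with some $|\xi_i|\le R$ contribute $o(u\log^{\ell-1}u)$. On the cell of any other lattice point, $\log|\xi_i|$ and $\omega_i$ vary by $O(R^{-1})$, so the count can be compared with a volume. With $t_i=|\xi_i|^3$ we have $d\xi_i=\frac13dt_i\,d\omega_i$, and the set $\{t_i\ge R^3,\ \prod t_i<u\}$ has measure asymptotic to $u\log^{\ell-1}u/(\ell-1)!$. It remains to let $R\to\infty$.

By \eqref{eq:count}, both $\SG(\CM^h)$ and $\sg(\CM^h)$ are equal to the Riemann sum in $z$, with mesh $h$, for $\CA(\mathbf S_g)$. The integrand is continuous and compactly supported. So \eqref{eq:happ} and \eqref{eq:cont} complete the proof. \qed

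\section{Decomposition of the operator $\BPsi$}\label{sect:dec}

This section is devoted to the following lemma.

\begin{lem}\label{lem:central}
Assume \eqref{eq:dec}. There are operators $T_i$ and admissible families $g^{(i)}$, $i=1,2,\dots$, such that
\begin{align*}
\BPsi=\sum_iT_i,\qquad\sum_i\|T_i\|_\Phi<\infty,\qquad\SG(T_i-\CM_{g^{(i)}})=0.
\end{align*}
Moreover, for every matching $\mu$ of $\ell$ cross pairs and a.e. $w$,
\begin{align}\label{eq:gsum}
\sum_i\sum_\alpha g^{(i)}_{\mu,\alpha}(w)\,r_\mu^\alpha=c^\ell P_\mu(r,w),
\end{align}
with finitely many non-zero terms.
\end{lem}

\subsection{Cut-off functions}
For $\bn\in\N_0^{\mathsf E}$, let $\nu=\nu(\bn)$ be the set of cross pairs $e$ such that $n_e>n_f$ for all $f\sim e$. It is a matching. We call $\bn$ \textit{reduced} if $n_e=1+\max_{f\sim e}n_f$ for all $e\in\nu$. The set $\nu$ does not change if we vary $n_e$, $e\in\nu$, while keeping $n_e>\max_{f\sim e}n_f$. Hence each element of $\N_0^{\mathsf E}$ is uniquely written as $\bn+\bj$ with $\bn$ reduced and $\bj\in\N_0^{\nu(\bn)}$. Summing the product partition of unity over $\bj$, we get, away from the singularities of $V$,
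\begin{align}\label{eq:part}
\sum_{\bn\text{ reduced}}\beta_\bn=1,\qquad\beta_\bn=\prod_{e\in\nu}\theta_{n_e}(r_e)\prod_{f\notin\nu}\beta_{n_f}(r_f).
\end{align}

Fix a reduced $\bn$, and write $\kappa=\kappa(\bn)$, $d=d(\bn)$, $\bar n=\max_fn_f$.

\begin{lem}\label{lem:comb}
\textup{(1)} $5\kappa-3d\le-\bar n+3N$.

\textup{(2)} For $\bj\in\N_0^\nu$ one has $\kappa(\bn+\bj)=\kappa+|\bj|$ and $d(\bn+\bj)=d+|\bj|$.

\textup{(3)} There is a matching $\mu\supset\nu$ with $n_e\ge1$ for $e\in\mu$ and $\sum_{e\in\mu}n_e\ge\kappa$.
\end{lem}

\begin{proof}
(1) A component of $G_t$ contributes $0$ to $5\kappa_t-3d_t$ if it is a single vertex, $2$ if it is a cross pair, and at most $-1$ otherwise. A cross pair $e$ is a component only if $e\in\nu$ and $t=n_e$. For each $t\le\bar n$ some component has more than one vertex. Summation over $t$ gives the claim.

(2) For $e\in\nu$ and $n_e<t\le n_e+j_e$, two isolated vertices are joined into one mixed component. Nothing else changes.

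(3) Go through the cross pairs with $n_e\ge1$ in order of non-increasing $n_e$, and keep each pair which is disjoint from those already kept. The resulting matching $\mu$ contains $\nu$. A mixed component of $G_t$ contains a cross pair $e$ with $n_e\ge t$. Some $e'\in\mu$ with $n_{e'}\ge n_e$ meets $e$, and so it lies in the same component. Hence $\kappa_t\le\#\{e\in\mu:n_e\ge t\}$.
\end{proof}

\subsection{Differentiating the expansion}
We use the coordinates $(r,w)$ of the matching $\nu$. Put
\begin{align*}
\phi=\Psi\prod_{e\in\nu}\theta_{n_e-1}(r_e)\exp(-c|r_e|)\prod_{f\notin\nu}\beta_{n_f}(r_f),\qquad\Lambda=2^{\bar n/4-m\kappa},
\end{align*}
and let $U_j=\{2^{-j-2}\le|r|\le2^{1-j}\}\subset\R^3$.

\begin{lem}\label{lem:diff}
Away from the sets $r_e=0$ one has $\phi=\sum_{I\subset\nu}\sum_\alpha r_I^\alpha\phi_{I,\alpha}$, where $|\alpha_e|\in\{m,m+1\}$. The functions $\phi_{I,\alpha}$ are smooth there, do not depend on $r_e$, $e\in I$, and vanish for those $w$ for which $\phi(\cdot,w)\equiv0$. If $\bj\in\N_0^{\nu\setminus I}$ and $r_e\in U_{n_e+j_e}$ for $e\in\nu\setminus I$, then for all $l\ge0$
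\begin{align}\label{eq:diff}
|\nabla^l_{\bn+\bj}\phi_{I,\alpha}|\lesssim\Lambda\,2^{-(m+5/4)|\bj|}M(0,w)\prod_{e\in I}2^{n_e|\alpha_e|}.
\end{align}
\end{lem}

\begin{proof}
For $|\alpha|\le m+1$ choose $\vartheta_\alpha\in C_0^\infty(\{1/2<|r|<1\})$ such that $\int\vartheta_\alpha r^\gamma dr=\delta_{\alpha\gamma}$ for $|\gamma|\le m+1$. For functions on $\R^3$ define
\begin{align*}
L_{j,\alpha}u=2^{j|\alpha|}\int\vartheta_\alpha(r)u(2^{-j}r)\,dr,\qquad D_ju=u-\sum_{|\alpha|\le m+1}r^\alpha L_{j,\alpha}u.
\end{align*}
The operator $D_j$ annihilates the polynomials of degree at most $m+1$. Also,
\begin{align}\label{eq:tel}
L_{j+1,\alpha}-L_{j,\alpha}=L_{j+1,\alpha}D_j,
\end{align}
and the functionals $L_{j,\alpha}$, $L_{j+1,\alpha}$ use only the values on $U_j$.

For $\bj\in\Z^\nu$ with all $j_e\ge-3$, consider $F_\bj=\prod_{e\in\nu}D_{n_e+j_e}\phi$ on the set where $r_e\in U_{n_e+j_e}$ for all $e\in\nu$. Each operator acts in its own variable $r_e$. We estimate $F_\bj$ in two ways.

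First apply Theorem \ref{thm:exp} with the matching $\mu$ of Lemma \ref{lem:comb}(3) and with $\delta_e=2^{-n_e}$. On $\supp\phi$ we have $|r_f|\ge\delta_e$ for $f\sim e\in\nu$, and $|r_e|\le4\delta_e$ for $e\in\mu$. So the product of the cut-offs in $\phi$, localized to a ball of fixed radius, can serve as $\chi$. The operators $D$ annihilate all the terms with $I\ne\varnothing$. As $\sum_{e\in\mu}n_e\ge\kappa$, we get
\begin{align*}
|F_\bj|\lesssim2^{-m\kappa-(m+3/2)|\bj|}M(0,w).
\end{align*}

For the second estimate note that $n_f<n_e$ for $f\sim e\in\nu$. Hence a vector with coordinates $(r,w)$ satisfies
\begin{align}\label{eq:split}
|(r,w)|_{\bn+\bj}\asymp\sum_{e\in\nu}2^{n_e+j_e}|r_e|+|(0,w)|_\bn.
\end{align}
On the part of $\supp\phi$ under consideration, $|r_f|\gtrsim2^{-n_f-j_f}$ for all $f$, where $j_f=0$ for $f\notin\nu$. By Lemma \ref{lem:der} and the Leibniz rule, $|\nabla^l_{\bn+\bj}\phi|\lesssim M(0,w)$ there for every $l$. By \eqref{eq:split} the same bound holds for $F_\bj$.

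Now rescale each shell to unit size, and choose coordinates in $w$ which are orthonormal for $|(0,\cdot)|_\bn$. On the product of the shells with a unit ball we use the interpolation inequality $\|F\|_{C^l}\lesssim\|F\|_{C^0}^{1-\ep}\|F\|_{C^{l'}}^\ep$, where $\ep=l/l'$. Since $\kappa\le N\bar n$, a sufficiently large $l'$ gives
\begin{align}\label{eq:Fj}
|\nabla^l_{\bn+\bj}F_\bj|\lesssim\Lambda\,2^{-(m+5/4)|\bj|}M(0,w).
\end{align}

In the variable $r_e$ put $L_\alpha=\lim_{j\to\infty}L_{j,\alpha}$ and $D=I-\sum_\alpha r_e^\alpha L_\alpha$. Since $\phi=0$ for $|r_e|\ge2^{2-n_e}$, we have $L_{n_e-3,\alpha}\phi=0$. So by \eqref{eq:tel} these operators act on $\phi$ as
\begin{align*}
L_\alpha=\sum_{i\ge n_e-3}L_{i+1,\alpha}D_i,\qquad D=D_j-\sum_\alpha r_e^\alpha\sum_{i\ge j}L_{i+1,\alpha}D_i.
\end{align*}
Define $\phi_{I,\alpha}=\prod_{e\in I}L_{\alpha_e}\prod_{e\in\nu\setminus I}D\,\phi$, and substitute these series with $j=n_e+j_e$. By \eqref{eq:Fj} and the inequality $|\alpha|<m+5/4$, the multiple series and all its derivatives converge geometrically, and they give \eqref{eq:diff}. If some $|\alpha_e|<m$, we sum in this variable first and obtain zero, because $\phi=O(|r_e|^m)$ locally uniformly by Theorem \ref{thm:exp}.
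\end{proof}

\subsection{Proof of Lemma \ref{lem:central}}
\textit{Separating the cusps.} We have $\beta_\bn\Psi=\phi\prod_{e\in\nu}\theta_{n_e}(r_e)\exp(c|r_e|)$. Substitute the sum from Lemma \ref{lem:diff}, and in each variable $r_e$, $e\in I$, write
\begin{align}\label{eq:three}
\exp(c|r|)\,r^\alpha=r^\alpha+c\,\mathbf 1_{\{|\alpha|=m\}}|r|r^\alpha+Q_\alpha(r).
\end{align}
Here $|\partial^\gamma Q_\alpha(r)|\lesssim|r|^{m+2-|\gamma|}$ for $|r|\le1$. Multiply out. For each resulting product, let $S\subset\nu$ be the set of pairs for which the second summand in \eqref{eq:three} was chosen. Let $Z_S$ be the sum of the products with a given $S$.

In the coordinates $(r,w)$ of the matching $S$, the terms of $\phi$ with $I\supset S$ and $|\alpha_e|=m$, $e\in S$, add up to $\lim_{\ep\to0}\ep^{-m|S|}\phi(\ep r,w)$. This follows from \eqref{eq:diff}. Consequently, a.e.,
\begin{align}\label{eq:Z}
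\sum_{S'\supset S}Z_{S'}=c^{|S|}\beta_\bn(0,w)P_S(r,w)\prod_{e\in S}\theta_{n_e}(r_e)|r_e|.
\end{align}
We have $|S|\le\min\{K,N-K\}$. So if $|S|>\ell$, then $|S|>\ell_0$ and $P_S\equiv0$. By downward induction, $Z_S=0$ for $|S|>\ell$, and we discard these products. For $|S|=\ell$ the left-hand side of \eqref{eq:Z} is then $Z_S$.

\textit{The operators $T_i$.} Take a product with $|S|\le\ell$. In each variable $r_e$, $e\in\nu\setminus S$, write $\theta_{n_e}=\sum_{j'_e\ge0}\beta_{n_e+j'_e}$, unless the first summand in \eqref{eq:three} was chosen; in that case keep $\theta_{n_e}$ and put $j_e'=0$. Insert also a smooth partition of unity $\sum_{\bu\in\Z^{3K}}\chi(\check w-\bu)=1$ with $\chi\in C_0^\infty(\R^{3K})$. We obtain kernels of the form
\begin{align}\label{eq:atom}
g(w)\prod_{e\in S}\theta_{n_e}(r_e)|r_e|r_e^{\alpha_e},\qquad|\alpha_e|=m.
\end{align}
They are labelled by $\bn$, $\bj'$, $\bu$ and a bounded number of other choices. These are the kernels of the operators $T_i$.

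\textit{Estimates.} In \eqref{eq:atom} replace $\theta_{n_e}$ by $\beta_{n_e+j''_e}$, where $\bj''\in\N_0^S$. Call the resulting kernel $F$, and put $\bj=(\bj',\bj'')$. A change of $r_e$, $e\in\nu$, by $O(2^{-n_e})$ changes every $r_f$ by $O(2^{-n_f})$. Hence $F$ is supported in $\Omega_{\bn+\bj}\cap\{|\check\bx-\bu|\le C\}$. By \eqref{eq:diff},
\begin{align*}
|\nabla^l_{\bn+\bj}F(\bx)|\lesssim\Lambda\,2^{-(m+1)|\bj|-|\bj'|/4}M(\bx).
\end{align*}
We integrate the square of this bound over unit cubes, using Lemma \ref{lem:bump}(1) and Lemma \ref{lem:comb}(2), and add the results. This gives
\begin{align*}
\|\nabla^l_{\bn+\bj}F\|_{L^2}\lesssim\Lambda\,2^{-3d/2-(m+5/2)|\bj|-|\bj'|/4}\,W_\bu,\qquad
W_\bu^2=\int_{|\check\bx-\bu|<C}\rho^{(K)}\,d\check\bx.
\end{align*}
By Lemma \ref{lem:bump}(2), the operators $\iop(F)$, $\bj''\in\N_0^S$, satisfy the bound required in Lemma \ref{lem:shell} with
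\begin{align*}
\CN=8^{\kappa+|\bj'|},\qquad s_*=\Lambda\,2^{-3(d+\kappa)/2-(m+4)|\bj'|-|\bj'|/4}\,W_\bu.
\end{align*}
By Lemma \ref{lem:comb}(1),
\begin{align*}
\CN^{1/p}s_*=2^{\bar n/4+(5\kappa-3d)/2-|\bj'|/4}\,W_\bu\lesssim2^{-(\bar n+|\bj'|)/4}\,W_\bu.
\end{align*}
In particular $s_*\lesssim1$, and Lemma \ref{lem:shell} yields
\begin{align*}
\|T_i\|_\Phi\lesssim2^{-p(\bar n+|\bj'|)/4}\,W_\bu^p.
\end{align*}
The number of labels $\bn$ with a given $\bar n$ grows polynomially, and $\sum_\bu W_\bu^p<\infty$ by \eqref{eq:dec}. Hence $\sum_i\|T_i\|_\Phi<\infty$. By Lemma \ref{lem:sum} the series $\sum_iT_i$ converges in the trace norm. The kernels add up to $\Psi$ a.e., so its sum is $\BPsi$.

\textit{The families $g^{(i)}$.} If $|S|<\ell$, then $\SG(T_i)=0$ by Lemma \ref{lem:shell}, and we put $g^{(i)}=0$. If $|S|=\ell$, we let the function $g$ from \eqref{eq:atom} be the only non-zero member of $g^{(i)}$. Each derivative of $g$ is bounded by a multiple of $M(0,w)\in L^2$, so this family is admissible. By Theorem \ref{thm:model}, $\SG(T_i-\CM_{g^{(i)}})=0$.

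It remains to check \eqref{eq:gsum} for $\mu=S$. Let $w$ be regular. By the support property, only labels with bounded $\bu$, $\bj'$ and $n_f$, $f\notin S$, contribute at $w$. Since $\bn$ is reduced, there are finitely many of them. By \eqref{eq:Z}, the terms with a given $\bn$ add up to $c^\ell\beta_\bn(0,w)P_S(r,w)$. The sum \eqref{eq:part} is likewise finite near $(0,w)$, so it equals $1$ at this point by continuity. Finally, $\beta_\bn(0,w)=0$ unless $S\subset\nu(\bn)$. This proves \eqref{eq:gsum}. \qed

\section{Proof of Theorems \ref{thm:compl} and \ref{thm:main}}\label{sect:proof}

Let $T_i$ and $g^{(i)}$ be as in Lemma \ref{lem:central}, and write $\mathbf S_i=\mathbf S_{g^{(i)}}$. Both $\CM_g$ and $\mathbf S_g$ are linear in $g$. So Theorem \ref{thm:model} and \eqref{eq:cont} give
\begin{align*}
\SG\Big(\sum_{i\le J}T_i\Big)=\sg\Big(\sum_{i\le J}T_i\Big)=\CA\Big(\sum_{i\le J}\mathbf S_i\Big).
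\end{align*}
By Lemma \ref{lem:sum}, $\SG(\sum_{i>J}T_i)\lesssim\sum_{i>J}\|T_i\|_\Phi\to0$ as $J\to\infty$. Therefore
\begin{align}\label{eq:lim}
\SG(\BPsi)=\sg(\BPsi)=\lim_{J\to\infty}\CA\Big(\sum_{i\le J}\mathbf S_i\Big).
\end{align}
Furthermore, $\sum_i\CA(\mathbf S_i)=\sum_i\SG(T_i)<\infty$. Hence $\sum_i\tr|\mathbf S_i(z,\omega)|^p<\infty$ for a.e. $(z,\omega)$. At these points the series $\mathbf S=\sum_i\mathbf S_i$ converges in the Schatten class of order $p$, and so its kernels converge in $L^2$. By subadditivity, the limit in \eqref{eq:lim} equals $\CA(\mathbf S)<\infty$.

We now identify $\mathbf S$. Let $P=\sum_{|\alpha|=m}P^{(\alpha)}r^\alpha$ be a harmonic polynomial. By Hobson's formula, $P(\partial_\xi)f(|\xi|^2)=2^mP(\xi)f^{(m)}(|\xi|^2)$. Taking $f(t)=t^{-2}$, we find for $|\omega|=1$ that
\begin{align*}
c\sum_\alpha P^{(\alpha)}X_\alpha(\omega)=-8\pi c\,(-2i)^m(m+1)!\,P(\omega)=-(-i)^m\,2^{m+1}m!\,\pi\,P(\omega).
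\end{align*}
By Corollary \ref{cor:P} this applies to $P_\mu$ in each variable $r_e$. In view of \eqref{eq:gsum}, the operator $\mathbf S$ equals $(2^{m+1}m!\,\pi)^\ell\,\mathbf P$ up to a constant of modulus one. Thus $\CA(\mathbf S)$ is the constant $A_K$ in \eqref{eq:A}.

Since $\ell\le\ell_0$, the functions $P_\mu$ with $|\mu|=\ell$ are not identically zero. They are continuous for regular $w$, so $A_K>0$. Now \eqref{eq:inv} and the relation $\lambda_k(\BG^{(K)})=s_k(\BPsi)^2$ give \eqref{eq:main}, because $2/p=(8+2m)/3$. This proves Theorem \ref{thm:compl}. The condition \eqref{eq:exp} implies \eqref{eq:dec} for every $K$, and Theorem \ref{thm:main} follows. \qed

\end{document}
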